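\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cofibre}{cofibre}
\DeclareMathOperator{\bideg}{bideg}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Loc}{\mathrm{L}}
\newcommand{\Lhat}{\widehat{\mathrm{L}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}

\begin{document}

\title[Rees towers and the Adams Spectral Sequence]
{On Rees towers and the Adams Spectral Sequence for regular quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

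\begin{abstract}
Let $E=R/I[X^{-1}]$ be a localized regular quotient of a commutative
$S$-algebra $R$. We give a short proof of the theorem of Baker and Lazarev
that the $E$-based Adams Spectral Sequence for $S_R$ collapses at $\E_2$
and converges to
\[
\pi_*\Lhat^R_ES_R=\lim_sR_*[X^{-1}]/I_*^s,
\]
and that $\Lhat^R_ES_R$ is the Bousfield localization of $S_R$ if the
regular sequence $u_1,u_2,\ldots$ generating $I_*$ is finite. We obtain the
$I$-adic tower by adjoining variables $x_i$ to a trivial tower and coning off
the maps $u_i-\tau x_i$, where $\tau$ is the structure map. Setting $\tau=0$
identifies the layers, and setting $u_i=0$ shows that the result is an Adams
resolution. Finite and infinite sequences are treated together, and no Tor,
Ext or Coext group is calculated.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the Adams Spectral Sequence based on a localized regular
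quotient $E=R/I[X^{-1}]$, in the setting of~\cite{EKMM,Strickland}. For
commutative $E$, Baker and Lazarev
\cite[Proposition~4.2, Theorems~6.1 and~6.3]{BL} proved that the spectral
sequence for $S_R$ has a polynomial $\E_2$-term, collapses, and converges to
the homotopy of the $E$-nilpotent completion, which they determined:
\[
\pi_*\Lhat^R_ES_R=R_*[X^{-1}]^\wedge_{I_*}.
\]
They exhibited this completion as the homotopy limit of an $I$-adic tower,
and for a finite regular sequence they identified it with the Bousfield
localization $\Loc^R_ES_R$. We reprove all of these statements in
Theorem~\ref{thm:main}.

The difficulty lies in producing the tower. In~\cite{BL} it is built one
stage at a time, using a Universal Coefficient Spectral Sequence, explicit
free resolutions of the modules $R_*/I_*^s$, an exactness theorem for their
Tor groups~\cite{Baker}, and a comparison of extension classes. The
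$\E_2$-term is found separately from the Hopf algebroid $E^R_*E$. The closest
work to ours, and the simplest earlier treatment we know, is that of
W\"uthrich \cite[Theorem~6.6]{W1}, streamlined in~\cite[\S2]{W3}. He showed
that the tower is an Adams resolution and removed the commutativity
assumption. His method is to assemble Bockstein operations into a complex,
prove that this is a relative injective resolution, and then calculate the
homotopy of the associated tower, drawing on the homological algebra
of~\cite{W2}.

We keep W\"uthrich's point of view but construct the tower differently. For
an ideal $I_*$ of a ring $A_*$ generated by a regular sequence, the extended
Rees algebra has the presentation
\[
\bigoplus_{s\in\Z}I_*^s\tau^{-s}
=A_*[\tau,x_1,x_2,\ldots]/(u_1-\tau x_1,\,u_2-\tau x_2,\ldots).
\]
We read the right hand side as a sequence of mapping cones of towers. On
passing to layers, $u_i-\tau x_i$ becomes $u_i$, so the layers are wedges of
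suspensions of $E$. On smashing with $E$ it becomes $-\tau x_i$, so the cone
splits and the new summands have null structure maps. These are the two
defining properties of an Adams resolution, and the homotopy groups can be
read from the presentation. Thus we need no cohomology operations, free
resolutions or auxiliary spectral sequences, and no knowledge of $E^R_*E$.

The presentation above is classical and describes deformation to the normal
cone \cite[Chapter~5]{Fulton}; for derived versions see~\cite{KR} and
\cite[Proposition~6.9.3]{Hekking}. Regarding a filtered spectrum as a graded
module over a polynomial ring on $\tau$ is also standard
\cite[\S3.1]{Lurie}. Our contribution is the use of these ideas in
Sections~\ref{sec:rees} and~\ref{sec:tower} to get the Adams resolution.
Section~\ref{sec:adams} contains a standard comparison lemma, with its proof,
Section~\ref{sec:main} deduces the theorem, and Section~\ref{sec:MU} has two
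examples with $R=MU$.

\section*{Background assumptions and notation}

Let $R$ be a commutative $S$-algebra whose homotopy ring $R_*$ is concentrated
in even degrees. We write $\mathcal M_R$ for the category of $R$-modules and
$\mathcal D_R$ for its derived category~\cite{EKMM}, with unit $S_R\simeq R$.
All constructions are derived, and $\wedge$ means $\wedge_R$. For $u\in R_d$,
the cofibre of $u\colon\Sigma^dM\lra M$ is denoted by $M/u$.

Fix a set $X$ of homogeneous elements of $R_*$ and put $A=R[X^{-1}]$, so that
$\pi_*(A\wedge M)=M_*[X^{-1}]$. Let $u_1,u_2,\ldots$ be a finite or infinite
sequence of homogeneous elements of $R_*$ such that each $u_n$ acts
injectively on $A_*/(u_1,\ldots,u_{n-1})$. Any regular sequence in $R_*$ has
this property, since localization is exact. Let $I_*$ be the ideal of $A_*$
generated by the $u_n$, with $I_*^s=A_*$ for $s\leq0$, and set
\[
E=R/I[X^{-1}]=\hocolim_nA\wedge R/u_1\wedge\cdots\wedge R/u_n.
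\]
Then $E_*=A_*/I_*$. For a finite sequence, a colimit over $n$ just means the
last term. Limits of graded groups are taken degreewise.

As in~\cite{BL}, we assume that $E$ is an $R$ ring spectrum, and we call it a
\emph{localized regular quotient}. We only use a product
$\mu\colon E\wedge E\lra E$ with a two-sided unit $\eta\colon R\lra E$ in
$\mathcal D_R$. Notice that \emph{multiplication by each $u_n$ is null on $E$}:
it equals $\mu\circ((u_n\eta)\wedge1)$, and $u_n\eta=0$ in $E_*$.

A \emph{tower} $T$ is a diagram in $\mathcal M_R$,
\[
\cdots\xleftarrow{\ \tau\ }T^{s}\xleftarrow{\ \tau\ }T^{s+1}
\xleftarrow{\ \tau\ }\cdots\qquad(s\in\Z).
\]
Inverting the levelwise weak equivalences gives a triangulated category, in
which our maps of towers will lie. Wedges, cofibres, telescopes and smash
products with an $R$-module are formed levelwise. A ladder which commutes in
$\mathcal D_R$ gives a map of towers once a homotopy is chosen for each square.

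For $k\geq s$ we write $T^s/T^k$ for the cofibre of $T^k\lra T^s$. The
structure maps form a map of towers $\tau\colon T^{\bullet+1}\lra T^\bullet$,
whose cofibre $\gr T$ consists of the \emph{layers} $\gr^sT=T^s/T^{s+1}$.
\emph{The map $\gr^{s+1}T\lra\gr^sT$ induced by $\tau$ is null}, since it
factors through $T^{s+1}/T^{s+1}\simeq*$. Finally, we regard
$\pi_*T=\bigoplus_s\pi_*T^s$ as a bigraded $R_*[\tau]$-module.

\section{Adams resolutions of $R$-modules}\label{sec:adams}

The material in this section is standard; compare
\cite{Adams,Bousfield,Miller}.

An $R$-module $N$ is \emph{$E$-injective} if
$\eta\wedge1\colon N\lra E\wedge N$ has a left inverse in $\mathcal D_R$.
Using $\mu$, we see that every module of the form $E\wedge N'$ is
$E$-injective. If $N$ is $E$-injective, then for any $\varphi\colon Y\lra N$,
\begin{equation}\label{eq:inj}
E\wedge\varphi=0\quad\Longrightarrow\quad\varphi=0,
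\end{equation}
because $(\eta\wedge1)\varphi=(E\wedge\varphi)(\eta\wedge1)$. In particular
$N$ is $E$-local.

An \emph{Adams resolution} of $M$ is a tower $T$, identified with the constant
tower on $M$ in levels $s\leq0$, such that for every $s\geq0$,
\begin{itemize}
\item[(A)] $\gr^sT$ is $E$-injective;
\item[(B)] $E\wedge\tau\colon E\wedge T^{s+1}\lra E\wedge T^s$ is null.
\end{itemize}
Its homotopy exact couple gives a spectral sequence with
$\E_1^{s,t}=\pi_{t-s}\gr^sT$. Set
\[
\widehat T=\holim_sM/T^s,\qquad
F^s=\ker(\pi_*\widehat T\lra\pi_*M/T^s).
\]
The spectral sequence \emph{converges} to $\pi_*\widehat T$ if the natural
maps $\pi_*\widehat T\lra\lim_s\pi_*\widehat T/F^s$ and
$F^s/F^{s+1}\lra\E_\infty^{s,*}$ are isomorphisms.

Let $\overline E$ be the fibre of $\eta$. The \emph{canonical resolution}
$DM$ has $D^sM=\overline E^{\wedge s}\wedge M$ for $s\geq0$. It satisfies (A)
since its layers are $E\wedge D^sM$, and (B) since $1\wedge\eta$ is split by
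$\mu$. By definition, its spectral sequence is the Adams Spectral Sequence
for $M$ based on $E$, and $\widehat{DM}$ is the \emph{$E$-nilpotent
completion} $\Lhat^R_EM$.

\begin{rem}\label{rem:inv}
An $E$-equivalence $M\lra N$ induces equivalences on the layers of the
canonical resolutions, and hence equivalences $M/D^sM\lra N/D^sN$. So it
identifies the spectral sequences, the completions and their filtrations.
This applies to $M\lra A\wedge M$, and in particular to $S_R\lra A$.
\end{rem}

\begin{lem}\label{lem:comp}
Let $T$ and $T'$ be Adams resolutions of $M$. There is a map of towers
$f\colon T\lra T'$ which is the identity in levels $s\leq0$. Any such map
induces isomorphisms of $\E_r$-terms for $r\geq2$ and an equivalence
$\widehat T\lra\widehat{T'}$.
\end{lem}

\begin{proof}
By (B) and~\eqref{eq:inj}, for $s\geq0$ every map from $T^s$ to an
$E$-injective module vanishes on $T^{s+1}$. So given $f^s$, the composite
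$T^{s+1}\lra T^s\lra T'^s\lra\gr^sT'$ is null, and $f^s\tau$ lifts to a map
$f^{s+1}$. This constructs $f$, and by symmetry a map $g\colon T'\lra T$.

Put $h^s=1-g^sf^s$. We claim that $h^s\tau=0$ for all $s$, which is clear for
$s\leq0$. If it holds for some $s\geq0$, then $\tau h^{s+1}=h^s\tau=0$. Hence
$h^{s+1}$ factors through the $E$-injective module $\Sigma^{-1}\gr^sT$, and so
$h^{s+1}\tau=0$. Thus $gf$ is the identity on the groups
\[
G^s=\im(\tau\colon\pi_*T^{s+1}\lra\pi_*T^s).
\]
The same argument applies to $fg$, so $f$ maps $G^s$ isomorphically onto the
corresponding group for $T'$.

The $G^s$ and the $\E_2$-term make up the derived exact couple. By the Five
Lemma, $f$ is an isomorphism on $\E_2$, and hence on all later terms. Also,
the inverse systems $\{G^s\}$ and $\{\pi_*T^s\}$ have the same $\lim$ and
$\lim^1$, since their quotient has zero structure maps. By the Milnor exact
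sequence, $\holim_sT^s\lra\holim_sT'^s$ is an equivalence. Taking the cofibres
of the maps to $M$ gives $\widehat T\simeq\widehat{T'}$.
\end{proof}

\section{The Rees construction for towers}\label{sec:rees}

Let $T$ be a tower and $u\in R_d$. Define towers $Tx^j$ and $T[x]$ by
\[
(Tx^j)^s=\Sigma^{jd}T^{s-j},\qquad T[x]=\bigvee_{j\geq0}Tx^j.
\]
The structure maps $T^{s-j}\lra T^{s-j-1}$ give maps of towers
$\Sigma^dTx^j\lra Tx^{j+1}$, and these assemble into a map
$\tau x\colon\Sigma^dT[x]\lra T[x]$. Multiplication by $u$ has the same source
and target, so we can define
\[
T\langle u\rangle=\cofibre\bigl(u-\tau x\colon\Sigma^dT[x]\lra T[x]\bigr).
\]
The summand $Tx^0$ provides a map $T\lra T\langle u\rangle$.

\begin{lem}\label{lem:rees}
The following are true.

\noindent{\rm i)} For each $s$,
\[
\gr^sT\langle u\rangle\simeq\bigvee_{j\geq0}\Sigma^{jd}(\gr^{s-j}T)/u,
\]
and $\gr^sT$ maps to the summand with $j=0$ by the quotient map.

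\noindent{\rm ii)} If multiplication by $u$ is null on $E$, there is an
equivalence of towers under $E\wedge T$,
\[
E\wedge T\langle u\rangle\simeq(E\wedge T)\vee W,
\]
where every structure map of $W$ is null.

\noindent{\rm iii)} If $\tau$ acts injectively on $\pi_*T$, then
\[
\pi_*T\langle u\rangle=(\pi_*T)[x]/(u-\tau x).
\]
\end{lem}

\begin{proof}
(i) Since $\tau$ induces null maps between layers, $\gr^s(\tau x)=0$.
Therefore $\gr^sT\langle u\rangle$ is the cofibre of multiplication by $u$ on
$\gr^s(T[x])=\bigvee_j\Sigma^{jd}\gr^{s-j}T$.

(ii) Multiplication by $u$ on $E\wedge T[x]$ is the smash product of the null
map $u\colon\Sigma^dE\lra E$ with $T[x]$, so it is null as a map of towers.
Therefore $E\wedge T\langle u\rangle\simeq E\wedge\cofibre(\tau x)$ under
$E\wedge T[x]$. Now $\tau x$ misses the summand $Tx^0$ and is the wedge of the
maps $\Sigma^dTx^{j-1}\lra Tx^j$ for $j\geq1$, so
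\[
\cofibre(\tau x)\simeq T\vee\bigvee_{j\geq1}(\gr T)x^j.
\]
As $\gr T$ has null structure maps, we may take
$W=E\wedge\bigvee_{j\geq1}(\gr T)x^j$.

(iii) We have $\pi_*(T[x])=(\pi_*T)[x]$. Multiplication by $u-\tau x$ is
injective on this module, as we see from the coefficient of the highest power
of $x$. The long exact sequence of the cofibre gives the result.
\end{proof}

\section{The $I$-adic tower}\label{sec:tower}

Let $T_0$ be the tower which is constant on $A$ in levels $s\leq0$ and
trivial in levels $s>0$. Writing $x_n$ for the variable adjoined at the
$n$-th step, so that $|x_n|=|u_n|$, define
\[
T_n=T_{n-1}\langle u_n\rangle,\qquad T=\hocolim_nT_n.
\]

\begin{thm}\label{thm:tower}
The tower $T$ is an Adams resolution of $A$ whose layers are wedges of
suspensions of $E$. Each map $T^s\lra T^0\simeq A$ with $s\geq0$ induces an
isomorphism of $\pi_*T^s$ onto $I_*^s$. Moreover,
\[
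\bigoplus_{s\geq0}I_*^s/I_*^{s+1}=E_*[x_1,x_2,\ldots],
\]
where $x_n$ is the class of $u_n$ in $I_*/I_*^2$.
\end{thm}

\begin{proof}
We use the three parts of Lemma~\ref{lem:rees} in turn.

\emph{Condition} (A). The only layer of $T_0$ is $\gr^0T_0=A$. By (i) and
induction,
\[
\gr^sT_n\simeq\bigvee_m\Sigma^{|m|}A\wedge R/u_1\wedge\cdots\wedge R/u_n,
\]
where $m$ runs over the monomials of length $s$ in $x_1,\ldots,x_n$, and the
maps for increasing $n$ are the quotient maps on corresponding summands.
Hence $\gr^sT\simeq\bigvee_m\Sigma^{|m|}E$, with $m$ running over all
monomials of length $s$. This module is $E$-injective.

\emph{Condition} (B). By (ii), $E\wedge T_n\simeq(E\wedge T_{n-1})\vee W_n$
under $E\wedge T_{n-1}$, where $W_n$ has null structure maps. The resulting
map of towers
\[
(E\wedge T_0)\vee\bigvee_{n\geq1}W_n\lra E\wedge T
\]
is an equivalence, since in homotopy it is a colimit of isomorphisms. For
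$s\geq0$ we have $T_0^{s+1}=*$, so the map from level $s+1$ to level $s$ is
null on every wedge summand.

\emph{Homotopy groups.} Let
\[
B_n=A_*[\tau,x_1,\ldots,x_n]/(u_1-\tau x_1,\ldots,u_n-\tau x_n),
\]
with $\tau$ in level $-1$ and each $x_i$ in level $1$. We show by induction
that $\pi_*T_n=B_n$ and that $\tau$ acts injectively on it. Both statements
are clear for $n=0$. If they hold for $n-1$, then (iii) gives $\pi_*T_n=B_n$,
with $T_{n-1}\lra T_n$ inducing the evident map. Suppose that
\[
\tau a=(u_n-\tau x_n)b\qquad\text{in }B_{n-1}[x_n].
\]
Then $u_nb$ vanishes in
\[
B_{n-1}[x_n]/(\tau)=\bigl(A_*/(u_1,\ldots,u_{n-1})\bigr)[x_1,\ldots,x_n].
\]
By regularity $b=\tau c$ for some $c$, and cancelling $\tau$ gives
$a=(u_n-\tau x_n)c$. So $\tau$ acts injectively on $B_n$, completing the
induction.

It follows that $\pi_*T=B=\colim_nB_n$ embeds in
$B[\tau^{-1}]=A_*[\tau,\tau^{-1}]$. Its image is the subring generated by
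$A_*$, $\tau$ and the elements $x_n=u_n\tau^{-1}$, namely
$\bigoplus_sI_*^s\tau^{-s}$. Thus $\pi_*T^s=I_*^s$, the structure maps induce
the inclusions, and $A=T_0^s\lra T^s$ is an equivalence for $s\leq0$. The last
assertion comes from comparing the two descriptions of $B/\tau B$.
\end{proof}

Setting $A/I^s=A/T^s$, we obtain the \emph{$I$-adic tower}
\[
E\simeq A/I\lla A/I^2\lla\cdots\lla A/I^s\lla A/I^{s+1}\lla\cdots,
\]
whose homotopy groups are the quotients $A_*/I_*^s$ with their natural
projections.

\section{The Adams Spectral Sequence and the $E$-nilpotent completion}
\label{sec:main}

We can now prove the theorem of Baker and Lazarev.

\begin{thm}\label{thm:main}
Let $E=R/I[X^{-1}]$ be a localized regular quotient of $R$, not necessarily
commutative. Then the following are true.

\noindent{\rm i)} There is an equivalence $\Lhat^R_ES_R\simeq\holim_sA/I^s$
under $S_R$, and
\[
\pi_*\Lhat^R_ES_R=R_*[X^{-1}]^\wedge_{I_*}=\lim_sR_*[X^{-1}]/I_*^s.
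\]

\noindent{\rm ii)} The Adams Spectral Sequence for $S_R$ based on $E$ has
\[
\E_2^{*,*}=\E_\infty^{*,*}=\bigoplus_{s\geq0}I_*^s/I_*^{s+1}
=E_*[U_1,U_2,\ldots],\qquad\bideg U_n=(1,|u_n|+1),
\]
and it converges to $\pi_*\Lhat^R_ES_R$.

\noindent{\rm iii)} If the sequence $u_1,u_2,\ldots$ is finite, then
$S_R\lra\Lhat^R_ES_R$ is an $E$-equivalence, and
\[
\Loc^R_ES_R\simeq\Lhat^R_ES_R,\qquad
\pi_*\Loc^R_ES_R=R_*[X^{-1}]^\wedge_{I_*}.
\]
\end{thm}

\begin{proof}
By Remark~\ref{rem:inv} we may replace $S_R$ by $A$. By
Theorem~\ref{thm:tower} and Lemma~\ref{lem:comp}, there are maps
$f\colon DA\lra T$ and $g\colon T\lra DA$ which are the identity in level $0$
and induce equivalences of completions and isomorphisms from $\E_2$ onwards.

(i) We have $\Lhat^R_EA\simeq\widehat T=\holim_sA/I^s$. The maps
$A_*/I_*^{s+1}\lra A_*/I_*^s$ are onto, so the Milnor sequence gives
$\pi_*\widehat T=\lim_sA_*/I_*^s$.

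(ii) Since $\tau$ is injective on $\pi_*T$, the spectral sequence of $T$ has
$\E_1^{s,t}=(I_*^s/I_*^{s+1})_{t-s}$ and no non-zero differentials. This gives
the stated $\E_2$-term, with $U_n=x_n$. The filtration of
$\pi_*\widehat T=\lim_sA_*/I_*^s$ has $\pi_*\widehat T/F^s=A_*/I_*^s$, so the
spectral sequence of $T$ converges.

To transfer convergence to $DA$, we check that the two filtrations correspond.
The map $fg$ induces the identity on $A_*$, hence on each quotient
$\pi_*A/I^s$, hence on the limit $\pi_*\widehat T$. So $f$ and $g$ induce
inverse isomorphisms between $\pi_*\Lhat^R_EA$ and $\pi_*\widehat T$, and both
preserve the filtrations.

(iii) Here $E=C\wedge A$ for the finite cell module
$C=R/u_1\wedge\cdots\wedge R/u_n$. Thus $E\wedge N\simeq C\wedge N$, naturally
in those $N$ on which $X$ acts invertibly. These include the $T^s$ and their
homotopy limit. As $C\wedge(\ )$ preserves homotopy limits, (B) gives
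\[
E\wedge\holim_sT^s\simeq C\wedge\holim_sT^s
\simeq\holim_s(C\wedge T^s)\simeq\holim_s(E\wedge T^s)\simeq*.
\]
But $\holim_sT^s$ is the fibre of $A\lra\widehat T$, so this map is an
$E$-equivalence. Each $A/I^s$ is built from finitely many $E$-injective layers
and is therefore $E$-local. Hence $\widehat T$ is $E$-local, and it is the
Bousfield localization.
\end{proof}

Under the identification in (ii), each $a\in I_*^s$ is represented in
$\E_\infty^{s,*}$ by its own residue class. So when $E$ is commutative and the
spectral sequence carries its usual products, the identification is one of
algebras.

The argument extends to other modules.

\begin{cor}\label{cor:M}
For every $R$-module $M$,
\[
\Lhat^R_EM\simeq\holim_s\,(A/I^s\wedge M).
\]
If $M$ is a finite cell module, this is $(\Lhat^R_ES_R)\wedge M$. If the
sequence $u_1,u_2,\ldots$ is finite, then $\Loc^R_EM\simeq\Lhat^R_EM$ for
every $M$.
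\end{cor}

\begin{proof}
Conditions (A) and (B) survive smashing with $M$, so $T\wedge M$ is an Adams
resolution of $A\wedge M$. Remark~\ref{rem:inv} and Lemma~\ref{lem:comp} give
the first statement. The second holds because smashing with a finite cell
module preserves homotopy limits. For the third, replace $T$ by $T\wedge M$ in
the proof of Theorem~\ref{thm:main}(iii).
\end{proof}

The argument for Theorem~\ref{thm:main}(iii) is the usual one for a dualizable
ring spectrum; compare~\cite{GM} and~\cite[\S2]{MNN}.

\begin{rem}
For a finite cell module $M$, \cite[Theorem~6.4]{BL} also asserts that
\[
\pi_*\Lhat^R_EM=M_*[X^{-1}]^\wedge_{I_*}
=(A_*)^\wedge_{I_*}\otimes_{R_*}M_*.
\]
If $A_*$ is Noetherian this follows from Corollary~\ref{cor:M}, since the
completion is then flat and $M_*[X^{-1}]$ is finitely generated. Some such
hypothesis is needed. Let $R$ be the Eilenberg--Mac~Lane spectrum of the
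domain $\Z+y\mathbb Q[y]$, and take $X=\emptyset$, $I_*=(p)$ and $M=R/y$. Then
$E=H\F_p$, and $\pi_*\Lhat^R_ES_R=\Z_p$ with $y$ acting as zero. Hence
$\pi_1\Lhat^R_EM=\Z_p$, although $M_*$ is concentrated in degree $0$.
\end{rem}

\section{Two examples associated with $MU$}\label{sec:MU}

Write $MU_*=\Z[a_1,a_2,\ldots]$ with $|a_j|=2j$, and put $a_0=p$ for a prime
$p$. The quotients below are $MU$ ring spectra by~\cite{Strickland}. We write
$U_j$ for the class of $a_j$, which has bidegree $(1,2j+1)$.

\subsection*{Example A: $MU\lra H\F_p$}

Take $X=\emptyset$ and the sequence $a_0,a_1,a_2,\ldots$. Then
\[
\E_2^{*,*}=\E_\infty^{*,*}=\F_p[U_j:j\geq0].
\]
For $s\geq k$, the degree $2k$ part of $I_*^s$ lies between $p^sMU_{2k}$ and
$p^{s-k}MU_{2k}$, so
\[
\pi_*\Lhat^{MU}_{H\F_p}MU=\Z_p[a_1,a_2,\ldots].
\]
The map from $MU$ to this completion becomes an equivalence on smashing with
$MU/p$, which is a smash factor of $H\F_p$. So the conclusion of
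Theorem~\ref{thm:main}(iii) can hold for an infinite sequence, despite the
remark following \cite[Theorem~6.3]{BL}.

\subsection*{Example B: $MU\lra K(n)$}

Choose the generators so that $a_j$ maps to zero in $K(n)_*$ for
$j\neq p^n-1$. Take these $a_j$ as the regular sequence, and let $X=\{v\}$
with $v=a_{p^n-1}$. At every prime, including $2$, we obtain
\[
\E_2^{*,*}=\E_\infty^{*,*}=K(n)_*[U_j:j\geq0,\ j\neq p^n-1],
\]
and the spectral sequence converges to
\[
\pi_*\Lhat^{MU}_{K(n)}MU=MU_*[v^{-1}]^\wedge_{I_*}.
\]

\section*{Concluding remarks}

Adjoining the variables one at a time is what keeps the construction
elementary. Each step is the cofibre of a single map of towers, so we never
need a ring structure on $T[x]$ or coherent homotopies making the $x_n$
commute. In return, we learn nothing about products on the modules $A/I^s$;
these are the subject of~\cite{W3}.

Two related constructions do keep track of products. Lawson
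\cite[\S10.3]{Lawson} treats the canonical Adams tower as a Rees algebra in
filtered spectra. Ben-Moshe~\cite{BM} studies the quotients by
$(u_1^{i_1},\ldots,u_n^{i_n})$ for a finite sequence, using graded
$\mathbb E_2$ polynomial algebras, and proves a pro-constancy statement by a
splitting similar in spirit to Lemma~\ref{lem:rees}(ii). It would be
interesting to see whether such algebras give a multiplicative version of
Theorem~\ref{thm:tower} with an equally short proof.

\begin{thebibliography}{99}

\bibitem{Adams}
J.~F.~Adams, \emph{Stable Homotopy and Generalised Homology},
University of Chicago Press (1974).

\bibitem{Baker}
A.~Baker, \emph{On the homology of regular quotients}, arXiv:1305.2216.

\bibitem{BL}
A.~Baker and A.~Lazarev, \emph{On the Adams spectral sequence for
$R$-modules}, Algebr. Geom. Topol. 1 (2001), 173--199.

\bibitem{BM}
S.~Ben-Moshe, \emph{Algebraic K-theory of quotient ring spectra},
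arXiv:2609.01843.

\bibitem{Bousfield}
A.~K.~Bousfield, \emph{The localization of spectra with respect to homology},
Topology 18 (1979), 257--281.

\bibitem{EKMM}
A.~D.~Elmendorf, I.~Kriz, M.~A.~Mandell and J.~P.~May, \emph{Rings, Modules,
and Algebras in Stable Homotopy Theory}, Math. Surveys Monogr. 47,
Amer. Math. Soc. (1997).

\bibitem{Fulton}
W.~Fulton, \emph{Intersection Theory}, second edition, Springer (1998).

\bibitem{GM}
J.~P.~C.~Greenlees and J.~P.~May, \emph{Completions in algebra and topology},
in: Handbook of Algebraic Topology, North-Holland (1995), 255--276.

\bibitem{Hekking}
J.~Hekking, \emph{Graded algebras, projective spectra and blow-ups in derived
algebraic geometry}, arXiv:2106.01270.

\bibitem{KR}
A.~A.~Khan and D.~Rydh, \emph{Virtual Cartier divisors and blow-ups},
arXiv:1802.05702.

\bibitem{Lawson}
T.~Lawson, \emph{Filtered spaces, filtered objects}, arXiv:2410.08348.

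\bibitem{Lurie}
J.~Lurie, \emph{Rotation invariance in algebraic K-theory}, preprint (2015).

\bibitem{MNN}
A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant
stable homotopy theory}, Adv. Math. 305 (2017), 994--1084.

\bibitem{Miller}
H.~R.~Miller, \emph{On relations between Adams spectral sequences, with an
application to the stable homotopy of a Moore space}, J. Pure Appl. Algebra 20
(1981), 287--312.

\bibitem{Strickland}
N.~P.~Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. 351
(1999), 2569--2606.

\bibitem{W1}
S.~W\"uthrich, \emph{$I$-adic towers in topology}, Algebr. Geom. Topol. 5
(2005), 1589--1635.

\bibitem{W2}
S.~W\"uthrich, \emph{Homology of $I$-adic towers}, arXiv:math/0411187.

\bibitem{W3}
S.~W\"uthrich, \emph{Infinitesimal thickenings of Morava $K$-theories},
arXiv:math/0607110.

\end{thebibliography}

\end{document}
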